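\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{\bf Tight Rounding without Iteration for Vertex Cover\\ with Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that vertex cover with hard capacities (VC-HC) has an $f$-approximation on hypergraphs whose edges have size at most $f$, for every $f\ge2$. The theorem is due to Kao and, independently, Wong (SODA 2017), whose algorithms repeatedly modify the instance and solve a new LP. Our algorithm has no loop. It solves the natural LP, solves one more LP with a variable for each vertex of value below $1/f$, and rounds up.

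The main tool is a scaling lemma: while these variables range over $[0,1/f]$, the load of every other vertex varies by at most a factor of $f$.
\end{abstract}

\noindent\textbf{Keywords:} capacitated vertex cover, hard capacities, LP rounding, approximation algorithm

\section{Introduction}

An instance of vertex cover with hard capacities (VC-HC) is a hypergraph $G=(V,E)$ with edges of size at most $f$. Every edge $e$ has a demand $d_e$. Up to $m_v$ copies of a vertex $v$ may be bought, and each copy serves $c_v$ units of demand from the edges containing $v$. The task is to serve all demand with as few copies as possible.

Chuzhoy and Naor~\cite{CN} introduced the problem. They gave a $3$-approximation for simple graphs with unit demands and showed that vertex weights make the problem as hard as set cover. Gandhi et al.~\cite{GHKKS} lowered the ratio for simple graphs to $2$. For multigraphs and hypergraphs, Saha and Khuller~\cite{SK} obtained $O(f)$, and Cheung, Goemans and Wong~\cite{CGW} obtained $2f$, or $2.155$ when $f=2$. Finally, Kao~\cite{Kao} and Wong~\cite{Wong} independently reached the ratio $f$. Under the unique games conjecture no smaller constant is possible, even without capacities~\cite{KR}.

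The last step came with a change of method. The algorithm of~\cite{CGW} solves just two linear programs. The tight algorithms run a loop that assigns edges permanently, reduces capacities, adds lower bounds on variables and solves the LP again. Their proofs follow the changing instance through the loop and then examine the last extreme point. This leaves a question:
\begin{quote}
\emph{Does the ratio $f$ require iteration?}
\end{quote}
We show that it does not, and that the proof becomes much shorter without it.

\subsection{Our Results}

We give a new proof of the following theorem.

\begin{theorem}[Kao~\cite{Kao}, Wong~\cite{Wong}]\label{thm:main}
For every $f\ge2$, VC-HC on hypergraphs with edges of size at most $f$ can be approximated within a factor of $f$ by a polynomial-time LP-rounding algorithm.
\end{theorem}

Demands, capacities and multiplicities are arbitrary, $f$ may be part of the input, and the ratio holds against the natural LP.

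Call a vertex small if its LP value is below $1/f$, and large otherwise. We let each small vertex take any value in $[0,1/f]$, scale its shares of the edges to match, and divide the rest of each edge proportionally among its large ends. At least $1/f$ of every edge then stays with its large ends. Consequently, each large vertex is of one of two kinds, and the kind is known in advance: either one copy always suffices for it, or its load always exceeds $1/f$ of a copy. In both cases it can safely be rounded up, whatever the small vertices do. A single LP can therefore choose the values of all the small vertices.

\paragraph{Relation to earlier proofs.}
Kao's proof rests on edge folding and on a separation lemma, which is derived from the constraint matrix of the last LP. The simplest earlier proofs we know are Wong's, and the closest to ours is his covering-LP algorithm~\cite[Section~4]{Wong}. Several of our ingredients come from this line of work.
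\begin{itemize}
\item Scaling all shares of a small vertex by one variable, and taking an extreme point of a second LP in these variables, is due to Cheung, Goemans and Wong~\cite{CGW}.
\item The upper bound $1/f$ on these variables, the count in Lemma~\ref{lem:count} and the charging in Section~\ref{sec:cost} are as in Wong~\cite{Wong}. Kao~\cite{Kao} also charges small vertices to vertices that use all their copies.
\item A proportional transfer of demand to the large ends of an edge appears, for soft capacities, in Dabas, Khuller and Rivkin~\cite{DKR}.
\end{itemize}
The new ingredient is the two-sided bound on loads in Lemma~\ref{lem:scale}, together with the fixed classification of large vertices that it yields. Wong's covering-LP algorithm moves continuously towards a new optimum. It must stop, change the instance and solve again whenever (a) a share of a large vertex reaches the value of that vertex, (b) the value of a vertex reaches $1/f$, or (c) a share of a large vertex drops to zero. Here (a) is harmless, (b) cannot obstruct the rounding of a large vertex, and (c) cannot occur. The loop and its invariants disappear.

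Section~\ref{sec:prelim} states the problem and its relaxation. Section~\ref{sec:scale} proves the scaling lemma, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:ratio} bounds its cost. The only outside result needed for Theorem~\ref{thm:main} is that an optimal extreme point of a rational LP over a nonempty polytope can be computed in polynomial time~\cite{Sch}.

\subsection{Further Related Work}

\paragraph{Soft capacities.}
When the number of copies is unlimited, the primal-dual algorithm of Guha et al.~\cite{GHKO} gives a $2$-approximation on graphs, even with vertex weights.

\paragraph{Partial covering.}
Kao et al.~\cite{KSLL} extended the ratio $f$ to the case where only a prescribed amount of demand must be served. Dabas et al.~\cite{DKR} obtained $f+\epsilon$ for a constant number of such requirements, one for each group of edges. Both results for hard capacities use iterative rounding.

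\section{Problem Statement and LP Relaxation}\label{sec:prelim}

Throughout, $f\ge2$ is an integer with $|e|\le f$ for all $e\in E$. Parallel edges are allowed. We write $E[v]$ for the set of edges containing $v$.

\paragraph{The problem.}
Demands and capacities are rational, and multiplicities are integers. Edges without demand, and vertices without capacity or copies, can be deleted. We therefore assume $d_e>0$, $c_v>0$ and $m_v\ge1$.

An \emph{assignment} $h$ consists of shares $h_{e,v}\ge0$, for $v\in e\in E$, with $\sum_{v\in e}h_{e,v}=1$ for every edge $e$. The \emph{load} of a vertex $v$, measured in copies, is
\[
\lambda_v(h):=\frac1{c_v}\sum_{e\in E[v]}d_e\,h_{e,v}.
\]
The assignment is \emph{feasible} if $\ceil{\lambda_v(h)}\le m_v$ for all $v$, and its \emph{cost} is $\sum_v\ceil{\lambda_v(h)}$. VC-HC asks for a feasible assignment of minimum cost, and we denote this cost by $\mathrm{OPT}$.

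If demands and capacities are integers, one may also want every $d_eh_{e,v}$ to be an integer. As usual, this is achieved at no extra cost by fixing the numbers of copies and computing an integral maximum flow from edges to vertices.

\paragraph{The natural LP relaxation.}
The program (LP1) minimizes $\sum_{v\in V}x_v$ over all assignments $h$ and vectors $x$ satisfying
\begin{align}
\lambda_v(h)\le x_v&\le m_v &&\text{for all } v\in V,\label{eq:cap}\\
h_{e,v}&\le x_v &&\text{for all } v\in e\in E.\label{eq:vc}
\end{align}
A feasible assignment $h$ gives a solution with $x_v=\ceil{\lambda_v(h)}$, because $h_{e,v}>0$ forces $x_v\ge1$. Hence the optimum of (LP1) is at most $\mathrm{OPT}$. Conversely, the assignment in any solution of (LP1) is feasible. So (LP1) also detects infeasible instances, and from now on we assume that the instance is feasible.

\section{The VC Constraint and Proportional Scaling}\label{sec:scale}

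Fix a solution $(x,h)$ of (LP1). Vertices with $x_v=0$ receive no demand, and we delete them. Split the others into \emph{small} and \emph{large} vertices:
\[
S:=\{v: 0<x_v<1/f\},\qquad L:=\{u: x_u\ge1/f\}.
\]
By the vertex cover (VC) constraint~\eqref{eq:vc}, the small ends of an edge $e$ have shares below $1/f$, so these shares sum to less than $1$. Therefore
\[
r_e:=\sum_{u\in e\cap L}h_{e,u}>0,\qquad\text{and in particular}\qquad |e\cap S|\le f-1 .
\]
We now let the values of the small vertices range over the box $B:=[0,1/f]^S$.

\begin{definition}[Scaled assignment]
For $y\in B$ and $e\in E$, set
\[
h^y_{e,v}:=\frac{y_v}{x_v}\,h_{e,v}\quad(v\in e\cap S),\qquad
r^y_e:=1-\sum_{v\in e\cap S}h^y_{e,v},\qquad
h^y_{e,u}:=\frac{r^y_e}{r_e}\,h_{e,u}\quad(u\in e\cap L).
\]
\end{definition}

Each share $h^y_{e,v}$ is an affine function of $y$. At the point $y^\circ:=(x_v)_{v\in S}$ of $B$ we recover $h$. At $y=0$ we get $h^0$, which sends all demand to the large vertices. The key observation is that no point of the box moves the load of a large vertex far from its load under $h^0$.

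\begin{lemma}[Scaling]\label{lem:scale}
For every $y\in B$, $h^y$ is an assignment, and
\[
\lambda_v(h^y)\le y_v\quad(v\in S),\qquad\qquad
\frac1f\,\lambda_u(h^0)\le\lambda_u(h^y)\le\lambda_u(h^0)\quad(u\in L).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:vc}, $0\le h^y_{e,v}\le y_v\le1/f$ for $v\in e\cap S$. Since $|e\cap S|\le f-1$, this gives
\[
1/f\le r^y_e\le1 .
\]
The shares of the large ends of $e$ are thus nonnegative and sum to $r_e^y$, so $h^y$ is an assignment. For $v\in S$, \eqref{eq:cap} gives $\lambda_v(h^y)=(y_v/x_v)\lambda_v(h)\le y_v$. For $u\in L$ we have $h^y_{e,u}=r^y_e\,h^0_{e,u}$, which lies between $h^0_{e,u}/f$ and $h^0_{e,u}$. Multiply by $d_e/c_u$ and sum over $e\in E[u]$.
\end{proof}

The assignment $h^y$ may violate~\eqref{eq:vc} at large vertices. This does no harm, since~\eqref{eq:vc} is not required of a feasible assignment.

\begin{definition}[Prices]
A large vertex $u$ is \emph{heavy} if $\lambda_u(h^0)>1$, and \emph{light} otherwise. The \emph{price} of a vertex $v$ is the affine function
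\[
p_v(y):=\begin{cases}
y_v&\text{if $v$ is small},\\
\lambda_v(h^y)&\text{if $v$ is heavy},\\
x_v&\text{if $v$ is light}.
\end{cases}
\]
\end{definition}

By Lemma~\ref{lem:scale}, the load of a light vertex is always at most $1$, and the load of a heavy vertex always exceeds $1/f$. Also, $h^{y^\circ}=h$. Hence, for all $y\in B$,
\begin{align}
\ceil{\lambda_v(h^y)}&\le\ceil{p_v(y)}&&\text{for all } v\in V,\label{eq:enough}\\
p_u(y)&\ge1/f&&\text{for all } u\in L,\label{eq:large}\\
p_v(y^\circ)&\le x_v&&\text{for all } v\in V.\label{eq:start}
\end{align}
Here~\eqref{eq:enough} uses Lemma~\ref{lem:scale} for small vertices and $\ceil{x_v}\ge1$ for light ones, and~\eqref{eq:start} uses~\eqref{eq:cap} for heavy ones. The rest of the proof needs only these three properties.

\section{Two-Step Rounding for VC-HC}\label{sec:alg}

The algorithm minimizes the total price over the box.

\begin{center}
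\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Compute an optimal solution $(x,h)$ of (LP1), and define $S$, $L$, $B$ and the prices as in Section~\ref{sec:scale}.
\item Compute an optimal extreme point $y^*$ of
\begin{equation}
\min\Big\{\sum_{v\in V}p_v(y)\ :\ y\in B,\quad p_u(y)\le m_u\ \text{ for all } u\in L\Big\}.\tag{LP2}
\end{equation}
Output the assignment $h^{y^*}$.
\end{enumerate}
\end{minipage}}
\end{center}

The next theorem implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:alg}
The algorithm runs in polynomial time and outputs a feasible assignment of cost at most $f\sum_vx_v\le f\cdot\mathrm{OPT}$.
\end{theorem}

We check feasibility and running time here, and bound the cost in the next section. By~\eqref{eq:start} and~\eqref{eq:cap}, the point $y^\circ$ is feasible for (LP2). So $y^*$ exists, and the prices $p^*_v:=p_v(y^*)$ satisfy
\begin{equation}\label{eq:value}
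\sum_{v\in V}p^*_v\ \le\ \sum_{v\in V}p_v(y^\circ)\ \le\ \sum_{v\in V}x_v .
\end{equation}
(If $S$ is empty, then $B$ is a single point and $y^*=y^\circ$.) We have $p^*_v\le m_v$ for every $v$: this is a constraint for large vertices, and $p^*_v\le1/f$ for small ones. As $m_v$ is an integer, \eqref{eq:enough} shows that $h^{y^*}$ is feasible. The coefficients of (LP2) are sums of products and quotients of input numbers and entries of $(x,h)$, and have polynomial size. Both steps therefore take polynomial time.

\section{Approximation Guarantee}\label{sec:ratio}

Rounding up a price that is $0$ or at least $1/f$ loses at most a factor of $f$. By~\eqref{eq:large}, the only other prices belong to the vertices of
\[
F:=\{v\in S: 0<y^*_v<1/f\}.
\]
We pay for these with the saturated vertices,
\[
T:=\{u\in L: p^*_u=m_u\}.
\]

\subsection{A Counting Lemma}

\begin{lemma}\label{lem:count}
$|F|\le|T|$.
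\end{lemma}

\begin{proof}
Suppose that $|F|>|T|$. The conditions $p_u(y^*+\delta)=p_u(y^*)$ for $u\in T$ are $|T|$ homogeneous linear equations in $\delta$, so they have a nonzero solution $\delta\in\mathbb R^S$ supported on $F$. Moving along $\delta$ preserves every constraint of (LP2) that is tight at $y^*$. Hence both points $y^*\pm\varepsilon\delta$ are feasible for small $\varepsilon>0$, which is impossible for an extreme point $y^*$.
\end{proof}

\subsection{Bounding the Cost}\label{sec:cost}

We have $\ceil t\le ft$ when $t=0$ or $t\ge1/f$. For $t\le1$ this is immediate, and for $t>1$ it follows from $\ceil t<2t$. Thus
\begin{align*}
\ceil{p^*_v}&=1\le fp^*_v+1&&\text{for } v\in F,\\
\ceil{p^*_v}&=m_v\le fp^*_v-1&&\text{for } v\in T,\text{ since }(f-1)m_v\ge1,\\
\ceil{p^*_v}&\le fp^*_v&&\text{for all other } v.
\end{align*}
Summing, and using~\eqref{eq:enough}, Lemma~\ref{lem:count} and~\eqref{eq:value}, we obtain
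\[
\sum_{v\in V}\ceil{\lambda_v(h^{y^*})}\ \le\ \sum_{v\in V}\ceil{p^*_v}\ \le\ f\sum_{v\in V}p^*_v+|F|-|T|\ \le\ f\sum_{v\in V}x_v .
\]
This completes the proof of Theorem~\ref{thm:alg}, and with it Theorem~\ref{thm:main}.\qed

\medskip
Cancelling $|F|$ against $|T|$ is the one step that needs all vertices to have the same cost. Some step must, because the weighted problem is as hard as set cover~\cite{CN}.

\end{document}
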